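\documentclass[reqno,a4paper]{amsart}
\usepackage{a4wide,amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}

\newcommand{\TT}{\mathbb{T}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Po}{\mathrm{Po}}
\newcommand{\wmin}{w_{\min}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title[A short proof of the bootstrap percolation threshold on GIRGs]{A short proof of the threshold for bootstrap percolation on geometric inhomogeneous random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Koch and Lengler located the phase transition of bootstrap percolation on geometric inhomogeneous random graphs (GIRGs) when the initial infection is confined to a ball. We give a short, self-contained proof of their theorem in full generality, including the critical regime, weak power-laws, and balls whose expected number of vertices grows arbitrarily slowly. One application of Jensen's inequality covers all cases in which the process stops. To obtain an outbreak we follow just $k$ infected vertices per box, where $k$ is the infection threshold, through a tree of dyadic boxes. The argument also recovers their upper bound on the time of the outbreak.
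\end{abstract}

\maketitle

\section{Introduction}

An opinion or a habit is usually born in a small community, and people often adopt it only after hearing of it from several acquaintances. When does it take over a sizeable part of a large network? A standard model for such reinforcement is \emph{bootstrap percolation}~\cite{CLR}, in which a vertex catches an infection as soon as $k\ge2$ of its neighbours have it. A natural host for the process is the \emph{geometric inhomogeneous random graph} (GIRG) of Bringmann, Keusch and Lengler~\cite{BKL}. Its degrees obey a power-law with exponent $2<\beta<3$, and its vertices have positions, so that it makes sense for an infection to start locally.

Koch and Lengler~\cite{KL} answered the question in this setting. Take a ball that holds $\nu\to\infty$ vertices in expectation and infect each of them with probability $\rho$. If $\rho$ is well below $\nu^{-1/(\beta-1)}$, then nobody else is infected. If it is well above, then a constant fraction of the whole graph is, no matter how small $\nu$ is compared with the size of the graph.

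\subsection{Our contribution}
We give a short new proof of this result, stated below as Theorem~\ref{thm:main}. It differs from the original one in two ways.

To show that the process stops, Koch and Lengler estimate neighbourhood sizes as a function of the distance from the source, integrate separately near the source and far from it, and add a conditioning argument for the critical regime. We observe that, given the initially infected set, the number of new infections is Poisson distributed. Jensen's inequality then gives a single bound for all regimes, and the mean can be estimated without any case distinction.

To show that the process spreads, they infect \emph{all} heavy vertices in a growing sequence of balls, starting with an application of the FKG inequality. A second induction descends through the weights, and a localised version of that induction, run on a partition of the space, produces linearly many infections~\cite[Sections~5.1 and~7]{KL}. We keep track of only $k$ infected vertices in each dyadic box. Their common neighbours among unexposed vertices are again Poisson distributed, so the infection passes to the next larger and the next smaller box by the same one-step estimate. Skipping levels of the tree of boxes gives the upper bound of~\cite{KL} on the number of rounds as well (Theorem~\ref{thm:rounds}).

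\subsection{Related work}
The overall picture, in which a few local hubs start the outbreak and the infection then moves first up and then down in weight, is that of~\cite{KL}, which contains the only proof of the localised threshold known to us. For an initial infection spread over the entire graph, the threshold and the role of hubs were found earlier by Amini and Fountoulakis~\cite{AF} for Chung--Lu graphs and by Candellero and Fountoulakis~\cite{CF} for hyperbolic random graphs.

Nested boxes carrying increasingly heavy vertices are an established tool. They were used in scale-free percolation by Heydenreich, Hulshof and Jorritsma~\cite{HHJ}, and by Barnier, Hoscheit, Salvi and Vergu~\cite{BHSV}, who build from them a subgraph with linearly many stars. Our tree and its up-and-down paths are essentially those with which M\"uller and Staps~\cite{MS} and Benjert, Lakis, Lengler and Ravi~\cite{BLLR} bound diameters. Bl\"asius, Friedrich, Katzmann, Ruff and Zeif~\cite{BFKRZ} simplified the proof that threshold GIRGs have a giant component by letting weights grow by a constant factor per step, as we do. Finally, passing an infection between groups of $k$ vertices appears in work of Ebrahimi, Gao, Ghasemiesfeh and Schoenebeck~\cite{EGGS} on Kleinberg's model. We use no result from any of these papers.

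\section{Model and notation}

\subsection{Graph model}
We use the model of~\cite{KL}, with all distances multiplied by $n^{1/d}$.

\par\textbf{Vertices.}
Fix $d\ge1$. Let $\TT$ be the torus $[0,n^{1/d})^d$ of volume $n$, with the distance $\|\cdot\|$ induced by the maximum norm. A vertex $v=(x_v,w_v)$ has a position and a weight. The vertex set $V$ is a Poisson process on $\TT\times[\wmin,\infty)$ with intensity $\mu:=dx\otimes\mathcal D$, where $\mathcal D$ is the law of a random variable $D\ge\wmin>0$.

\par\textbf{Weights.}
Fix $2<\beta<3$. We speak of a \emph{weak power-law} if for each $\gamma>0$ there are constants $c_1,c_2>0$ with
\begin{equation}\label{eq:tail}
c_1w^{1-\beta-\gamma}\le\Pr[D\ge w]\le c_2w^{1-\beta+\gamma}\qquad\text{for all }w\ge\wmin,
\end{equation}
and of a \emph{strong power-law} if one may also take $\gamma=0$.

\par\textbf{Edges.}
Fix $1<\alpha\le\infty$. Given $V$, each pair $\{u,v\}$ is an edge with probability $p(u,v)$, independently of the others. For $\alpha<\infty$ the requirement on $p$ is
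\[
c_3\min\Big\{\Big(\frac{w_uw_v}{\|x_u-x_v\|^d}\Big)^{\alpha},1\Big\}\le p(u,v)\le c_4\min\Big\{\Big(\frac{w_uw_v}{\|x_u-x_v\|^d}\Big)^{\alpha},1\Big\}.
\]
For $\alpha=\infty$ it is that $p(u,v)\ge c_7$ if $\|x_u-x_v\|\le c_5(w_uw_v)^{1/d}$, and $p(u,v)=0$ if $\|x_u-x_v\|>c_6(w_uw_v)^{1/d}$. Here $c_3,\dots,c_7$ are positive constants.

\subsection{Localised bootstrap percolation}
Fix an integer $k\ge2$. Let $B_0\subseteq\TT$ be a ball of volume $\nu=\nu(n)$, centred at $0$ without loss of generality, and let $\rho=\rho(n)\in[0,1]$. Every vertex in $B_0$ is independently declared a \emph{seed} with probability $\rho$, and $S=V^{\le0}$ is the set of seeds. We obtain $V^{\le i+1}$ by adding to $V^{\le i}$ all vertices with at least $k$ neighbours in $V^{\le i}$. The vertices of $V^{\le i}$ are \emph{infected by round $i$}, and $V^{\le\infty}:=\bigcup_iV^{\le i}$.

\subsection{Further notation}
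Asymptotics refer to $n\to\infty$, we take $n$ large throughout, and \emph{whp} means with probability $1-o(1)$. In a statement such as ``$|V^{\le\infty}|=\Theta(n)$ whp'' the hidden constants are fixed, and do not depend on the error probability. For a region $Q\subseteq\TT$ we write $|Q|$ for its volume.

\section{Main results}

The following is Theorem~1 of~\cite{KL}.

\begin{thm}[Koch and Lengler]\label{thm:main}
Suppose that $\nu\to\infty$, and put $\rho_c:=\nu^{-1/(\beta-1)}$. Under a strong power-law:
\begin{enumerate}[(i)]
\item if $\rho=\omega(\rho_c)$, then whp $|V^{\le\infty}|=\Theta(n)$;
\item if $\rho=\Theta(\rho_c)$, then each of the events $|V^{\le\infty}|=\Theta(n)$ and $V^{\le\infty}=V^{\le0}$ has probability $\Omega(1)$;
\item if $\rho=o(\rho_c)$, then whp $V^{\le\infty}=V^{\le0}$.
\end{enumerate}
Under a weak power-law, for every constant $\epsilon_0>0$:
\begin{enumerate}[(i)]
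\item[(iv)] if $\rho\ge\rho_c^{1-\epsilon_0}$, then whp $|V^{\le\infty}|=\Theta(n)$;
\item[(v)] if $\rho\le\rho_c^{1+\epsilon_0}$, then whp $V^{\le\infty}=V^{\le0}$.
\end{enumerate}
\end{thm}

The original proof also bounds the time of the outbreak, which is the first part of Theorem~2 of~\cite{KL}. So does ours.

\begin{thm}[Koch and Lengler]\label{thm:rounds}
Fix $\delta>0$ and let $i_\infty:=(\log\log_\nu n+\log\log n)/|\log(\beta-2)|$. Then $|V^{\le(1+\delta)i_\infty}|=\Theta(n)$ holds whp in cases (i) and (iv), and with probability $\Omega(1)$ in case (ii). The hidden constants may depend on $\delta$.
\end{thm}

\subsection{Outline}
If the weights have tail $w^{-\sigma}$, then $B_0$ contains about $\nu\rho^\sigma$ vertices of weight at least $1/\rho$. These are the vertices with a good chance of being adjacent to $k$ seeds, and their expected number decides between the regimes.

\par\textbf{Stopping.}
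In Section~\ref{sec:stop} we show that nothing happens with probability at least $\exp(-O(\nu\rho^\sigma))$.

\par\textbf{Spreading.}
In Section~\ref{sec:spread} we find $k$ heavy infected vertices in a dyadic box $Q_0\subseteq B_0$, and then explore the tree of dyadic boxes from $Q_0$. The step into a box $Q$ fails with probability at most $1/|Q|$. Hence whp we reach the root. On the way down a failure at $Q$ costs us the volume $|Q|$, so each box costs at most one unit of volume in expectation. We stop at boxes of a large constant volume, so that there are at most $n/4$ boxes in total.

Section~\ref{sec:proof} deduces both theorems by choosing $\sigma$.

\section{Preliminaries}

We need the colouring theorem for Poisson processes, see~\cite[Chapter~5]{LP}.

\begin{fact}\label{fact:colour}
Take a Poisson process with finite intensity $\mu'$, and give each of its points $v$ independently a label from a countable set, choosing $j$ with probability $q_j(v)$. Then the label classes are independent Poisson processes with intensities $q_j\,d\mu'$. In particular, the size of class $j$ is Poisson distributed with mean $\int q_j\,d\mu'$.
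\end{fact}

A label may record, for instance, the edges from $v$ to a fixed finite set of other vertices. About the edge probabilities we need only the following.

\begin{lem}\label{lem:p}
There are constants $c,C>0$ such that for all $u$ and $v$:
\begin{enumerate}[(a)]
\item $p(u,v)\ge c$ if $x_u$ and $x_v$ lie in an axis-parallel cube of volume at most $c\,w_uw_v$;
\item $\int_\TT p(u,v)\,dx_u\le C\,w_uw_v$.
\end{enumerate}
\end{lem}
\begin{proof}
In (a) we have $\|x_u-x_v\|^d\le c\,w_uw_v$, so we may take $c=\min\{1,c_3\}$ for $\alpha<\infty$ and $c=\min\{c_5^d,c_7\}$ for $\alpha=\infty$. The integral in (b) is at most $c_42^d\int_0^\infty\min\{(w_uw_v/t)^\alpha,1\}\,dt=c_42^d\frac{\alpha}{\alpha-1}w_uw_v$ for $\alpha<\infty$, and at most $(2c_6)^dw_uw_v$ for $\alpha=\infty$.
\end{proof}

\section{Evolution of the process}

Throughout this section $\sigma$ is a constant with $1<\sigma<2$, and $\nu\to\infty$.

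\subsection{Stopping in the first round}\label{sec:stop}

\begin{thm}\label{thm:stop}
If $\Pr[D\ge w]\le c_2w^{-\sigma}$ for all $w\ge\wmin$, then
\[
\Pr[V^{\le\infty}=V^{\le0}]\ge\exp(-O(\nu\rho^\sigma)).
\]
\end{thm}
\begin{proof}
Let $q_S(v)$ be the probability, given $S$, that an additional vertex placed at $v=(x,w)$ has at least $k$ neighbours in $S$. By Fact~\ref{fact:colour}, $V\setminus S$ is a Poisson process of intensity at most $\mu$, independent of $S$. By the same fact, given $S$, the number $|V^{\le1}\setminus S|$ is Poisson distributed with mean at most $\Lambda:=\int q_S\,d\mu$. If this number is zero then the process has stopped, so Jensen's inequality gives
\[
\Pr[V^{\le\infty}=V^{\le0}]\ge\EE[e^{-\Lambda}]\ge e^{-\EE[\Lambda]}.
\]

It remains to bound $\EE[\Lambda]$. Without conditioning on $S$, the number of seeds adjacent to $v$ is Poisson distributed with mean $\lambda(x,w):=\rho\int_{\{x_u\in B_0\}}p(u,v)\,\mu(du)$. We apply Lemma~\ref{lem:p}(b), once to the position of $u$ and once to that of $v$. Since $\EE[D]=O(1)$, this yields
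\[
\sup_{x}\lambda(x,w)=O(\rho w)\qquad\text{and}\qquad\int_\TT\lambda(x,w)\,dx=O(\nu\rho w).
\]
As $k\ge2$, we have $\EE[q_S(v)]=\Pr[\Po(\lambda)\ge k]\le\lambda\min\{1,\lambda\}$ for $\lambda=\lambda(x,w)$. Integrating over $x$ and then over $w$, we obtain
\[
\EE[\Lambda]=O(\nu)\,\EE\big[\rho D\min\{1,\rho D\}\big]
=O(\nu)\Big(\int_0^12t\Pr[\rho D\ge t]\,dt+\int_1^\infty\Pr[\rho D\ge t]\,dt\Big).
\]
The assumed tail bound extends to all $w>0$, since the tail is constant on $(0,\wmin]$. Thus $\Pr[\rho D\ge t]\le c_2\rho^\sigma t^{-\sigma}$, and both integrals are $O(\rho^\sigma)$ because $1<\sigma<2$.
\end{proof}

\subsection{Spreading through a tree of boxes}\label{sec:spread}

\begin{thm}\label{thm:spread}
Suppose that $\Pr[D\ge w]\ge c_1w^{-\sigma}$ for all $w\ge\wmin$, and that $\nu\rho^\sigma=\Omega(1)$. Then $|V^{\le\infty}|=\Omega(n)$ with probability $\Omega(1)$. If $\nu\rho^\sigma\to\infty$, then this holds whp.
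\end{thm}

Fix a constant $a$ with $1/2<a<1/\sigma$. We may assume that
\begin{equation}\label{eq:rho}
\rho\le\nu^{-a}.
\end{equation}
Indeed, discarding seeds can only shrink the sets $V^{\le i}$, and replacing $\rho$ by $\min\{\rho,\nu^{-a}\}$ preserves either hypothesis on $\nu\rho^\sigma$, since $\nu^{1-a\sigma}\to\infty$.

\par\textbf{Boxes and teams.}
The \emph{dyadic cubes} are $\TT$ and the half-open cubes obtained from it by repeatedly halving all sides. A \emph{box} is a dyadic cube of volume at least $K$, where the constant $K\ge8$ is chosen in Claim~\ref{claim:step}. The \emph{parent} of a box $Q\ne\TT$ is the next larger box containing it, which turns the boxes into a tree with root $\TT$. Since $B_0\supseteq[0,\nu^{1/d}/2)^d$, we can fix a box $Q_0\subseteq B_0$ with $|Q_0|\ge4^{-d}\nu$. A \emph{team} of a box $Q$ is a set of $k$ vertices in $Q$, each of weight at least $|Q|^a$.

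\par\textbf{Pools.}
We reserve separate vertices for every box. As $\rho+\sum_{j\ge1}1/(4j^2)<1$, Fact~\ref{fact:colour} provides disjoint sets $\Pi_1,\Pi_2,\ldots\subseteq V\setminus S$ such that $S,\Pi_1,\Pi_2,\dots$ are independent Poisson processes and $\Pi_j$ has intensity $\mu/(4j^2)$. The labels are drawn independently of the edges. The \emph{pool} of a box $Q$ is
\[
P_Q:=\big\{v\in\Pi_{\lfloor\log_2|Q|\rfloor}: x_v\in Q,\ w_v\ge|Q|^a\big\}.
\]
Distinct boxes of equal volume are disjoint, boxes of different volumes use different $\Pi_j$, and no box uses $\Pi_1$. Hence $S$, $\Pi_1$ and all the pools are disjoint, independent Poisson processes.

We first show that the infection gets started, then how it moves one step in the tree, and finally that it gets far.

\begin{claim}\label{claim:start}
With probability $\Omega(1)$, and whp if $\nu\rho^\sigma\to\infty$, the set $\Pi_1\cap V^{\le1}$ contains a team of $Q_0$.
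\end{claim}
\begin{proof}
Since $1/\rho=O(\nu^{1/\sigma})=o(\nu)$, we can split $Q_0$ into $\omega(1)$ dyadic cubes, called cells, of a common volume $h\in[1/\rho,2^d/\rho)$. Each cell independently contains $k$ seeds with probability at least $\Pr[\Po(1)\ge k]$. By Chebyshev's inequality, whp the cells that do so have total volume $\Omega(\nu)$. Condition on such a set $S$, and choose $k$ seeds in each of these cells.

Put $W:=h\max\{1,1/(c\,\wmin)\}=\Theta(1/\rho)$. By Lemma~\ref{lem:p}(a), a vertex of weight at least $W$ in one of these cells is adjacent to its $k$ chosen seeds with probability at least $c^k$. By Fact~\ref{fact:colour}, the number of vertices of $\Pi_1$ for which this happens is Poisson distributed with mean at least
\[
\Omega(\nu)\cdot\tfrac14\cdot c_1W^{-\sigma}\cdot c^k=\Omega(\nu\rho^\sigma).
\]
So there are $k$ of them with the asserted probability. They lie in $V^{\le1}$, and they form a team of $Q_0$ because $W\ge1/\rho\ge\nu^a\ge|Q_0|^a$ by~\eqref{eq:rho}.
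\end{proof}

\begin{claim}\label{claim:step}
The following holds if $K$ is a sufficiently large constant. Let $Q$ and $Q'$ be adjacent in the tree. Condition on $S$, on $\Pi_1$, on some pools other than $P_Q$, and on some edges among these vertices, and let $T$ be a team of $Q'$ consisting of such vertices. Then, with probability at least $1-1/|Q|$, at least $k$ vertices of $P_Q$ are adjacent to all of $T$.
\end{claim}
\begin{proof}
Let $s<s'$ be the volumes of the two boxes. Since $s'=2^ds$, $s\ge K$ and $2a>1$, for large $K$ we have
\begin{equation}\label{eq:link}
s'\le c\,(ss')^a.
\end{equation}
Any $u\in T$ and $v\in P_Q$ lie in the larger box and satisfy $w_uw_v\ge(ss')^a$, so $p(u,v)\ge c$ by Lemma~\ref{lem:p}(a). The conditioning affects neither $P_Q$ nor its edges. By Fact~\ref{fact:colour}, the number of common neighbours of $T$ in $P_Q$ is therefore Poisson distributed, and for $K^a\ge\wmin$ its mean is
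\[
m\ge\frac{c^kc_1|Q|^{1-a\sigma}}{4(\log_2|Q|)^2}.
\]
Markov's inequality gives $\Pr[\Po(m)<k]\le2^k\,\EE[2^{-\Po(m)}]=2^ke^{-m/2}$. As $a\sigma<1$ and $|Q|\ge K$, this is at most $1/|Q|$ for large $K$.
\end{proof}

\begin{claim}\label{claim:far}
Condition on any outcome of $S$, $\Pi_1$ and the edges between them for which $\Pi_1\cap V^{\le1}$ contains a team of $Q_0$. Then whp at least $n/(2^{d+1}K)$ of the smallest boxes $L$ contain a vertex infected by round $1+\dist(Q_0,L)$, where $\dist$ is the distance in the tree. The error probability is uniform in the outcome.
\end{claim}
\begin{proof}
Declare $Q_0$ \emph{reached}, with the given team. Go through the other boxes $Q$ in a fixed order of non-decreasing distance from $Q_0$, and let $Q'$ be the neighbour of $Q$ in the direction of $Q_0$. If $Q'$ was not reached, skip $Q$. Otherwise expose $P_Q$ and its edges to the team of $Q'$. If that team has at least $k$ common neighbours in $P_Q$, then $Q$ is \emph{reached}, and $k$ of them become its team. If it does not, then $Q$ \emph{fails}. By induction, the team of a reached box $Q$ is infected by round $1+\dist(Q_0,Q)$.

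Let $X_Q$ be the indicator that $Q$ fails (a skipped box does not), and let $\pi_Q$ be its conditional expectation given everything exposed before the turn of $Q$. By Claim~\ref{claim:step}, $\pi_Q\le1/|Q|$. In particular, some ancestor of $Q_0$ fails with probability at most $\sum_{i\ge1}2^{-i}/|Q_0|=o(1)$. So whp all ancestors of $Q_0$ are reached.

Next, the boxes that fail cover a volume of at most
\[
\sum_Q|Q|X_Q=\sum_Q|Q|\pi_Q+M,\qquad\text{where }M:=\sum_Q|Q|(X_Q-\pi_Q).
\]
The first sum on the right is at most the number of boxes, which is at most $\sum_{i\ge0}n/(2^iK)\le n/4$. The terms of $M$ are martingale differences, hence orthogonal, so
\[
\EE[M^2]\le\sum_Q|Q|^2\,\EE[\pi_Q]\le\sum_Q|Q|\le n\log_2n.
\]
By Chebyshev's inequality, whp $M\le n/4$, and then the failed boxes cover a volume of at most $n/2$.

Assume that both likely events occur, and let $L$ be a smallest box not contained in a failed box. The path from $Q_0$ to $L$ ascends through ancestors of $Q_0$, which are reached, and then descends through boxes containing $L$, none of which fails. Thus $L$ is reached. Such boxes $L$ cover a volume of at least $n/2$, and each has volume less than $2^dK$.
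\end{proof}

Since the smallest boxes are disjoint, Claims~\ref{claim:start} and~\ref{claim:far} prove Theorem~\ref{thm:spread}.

\section{Threshold and speed: Proof of Theorems~\ref{thm:main} and~\ref{thm:rounds}}\label{sec:proof}

Whp $|V|\le2n$, so in each statement involving $\Theta(n)$ only the lower bound needs proof.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Under a strong power-law both tail bounds hold with $\sigma=\beta-1$, and then $\nu\rho^\sigma=(\rho/\rho_c)^{\beta-1}$. Theorem~\ref{thm:spread} gives (i) and the first half of (ii). Theorem~\ref{thm:stop} gives the second half of (ii) and (iii).

Under a weak power-law, \eqref{eq:tail} supplies the lower tail bound for every $\sigma>\beta-1$ and the upper one for every $\sigma<\beta-1$. In case (iv) take $\sigma$ slightly above $\beta-1$. Then $\nu\rho^\sigma\ge\nu^{1-(1-\epsilon_0)\sigma/(\beta-1)}\to\infty$, and Theorem~\ref{thm:spread} applies. In case (v) take $\sigma$ slightly below $\beta-1$. Then $\nu\rho^\sigma\le\nu^{1-(1+\epsilon_0)\sigma/(\beta-1)}\to0$, and Theorem~\ref{thm:stop} applies.
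\end{proof}

The infected fraction obtained here depends only on $k$ and the graph model. Indeed, we may fix $a\in(1/2,1/(\beta-1))$ before choosing $\sigma$, and the assertion of Claim~\ref{claim:step}, which determines $K$, does not depend on $\sigma$, $\nu$ or $\rho$.

\begin{proof}[Proof of Theorem~\ref{thm:rounds}]
Section~\ref{sec:spread} uses only two properties of the parent of a box: it strictly contains the box, and the two volumes satisfy~\eqref{eq:link}. We choose parents that make the tree shallower.

Fix $1<\theta<1/(\beta-2)$ with $(1+\delta/2)\log\theta\ge|\log(\beta-2)|$. Then $1/2<\theta/(1+\theta)<1/(\beta-1)$, so we can take $\sigma$ as in the previous proof and $a$ such that $\theta/(1+\theta)<a<1/\sigma$. Let the parent of a box of volume $s<n$ now be the smallest box that contains it and has volume $s'\ge\min\{s^\theta,n\}$. Then $s<s'\le2^ds^\theta$. Since $\theta(1-a)<a$, for large $K$ we get $(s')^{1-a}\le2^ds^{\theta(1-a)}\le c\,s^a$, which is~\eqref{eq:link}. Hence Claims~\ref{claim:start}--\ref{claim:far} hold for the new tree.

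In this tree a box of volume $s$ has depth at most $\lceil\log\log_sn/\log\theta\rceil$. We have $|Q_0|\ge\sqrt\nu$, and $|L|\ge8$ for every box $L$. Therefore
\[
1+\dist(Q_0,L)\le\frac{\log\log_\nu n+\log\log n}{\log\theta}+O(1)\le(1+\delta/2)i_\infty+O(1)\le(1+\delta)i_\infty,
\]
and Claims~\ref{claim:start} and~\ref{claim:far} complete the proof.
\end{proof}

\section{Concluding remarks}

The edge probabilities entered only through Lemma~\ref{lem:p}. Both theorems therefore hold for every symmetric connection function with those two properties, whatever its behaviour on long edges.

The proof is short because it chooses which vertices to infect. For the same reason it says nothing about a vertex prescribed in advance. The further results of~\cite{KL}, on infection times of individual vertices, the lower bound on the number of rounds, and containment, are not needed for the threshold, and we have not reproved them.

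\end{document}
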